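\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title{Augmenting Vertex Connectivity via Degree Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every undirected graph and every $k$, the degree sequences of its $k$-vertex-connected supergraphs form a jump system. The degree vectors of the minimum augmentations are the integer points of a base polyhedron, and feasible degree constraints never increase the optimum. Polymatroidal structure of this kind underlies the algorithms for edge connectivity augmentation (Frank, 1992) and directed vertex connectivity augmentation (Frank and Jord\'an, 1995). For undirected vertex connectivity, the jump system property was known for $k\ge n-3$. As a consequence, minimum augmentation, degree-constrained augmentation and splitting off are polynomially equivalent for vertex connectivity. Whether they are solvable in polynomial time remains open.
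\end{abstract}

\section{Introduction}

An instance of the \emph{vertex connectivity augmentation} problem consists of a simple undirected graph $G=(V,E)$ on $n$ vertices and an integer $1\le k\le n-1$. An \emph{augmentation} is a set $F$ of non-edges such that $G+F$ is $k$-vertex-connected, and we seek one of minimum size $\tau$. The corresponding problems for edge connectivity~\cite{Frank92} and for directed vertex connectivity~\cite{FJ95} have been solvable in polynomial time for three decades. The complexity of this one is a long-standing open question. Jackson and Jord\'an~\cite{JJ05} solved it for fixed $k$, and V\'egh~\cite{Vegh11} solved it when $G$ is already $(k-1)$-connected.

The solved problems share a structural feature. For edge connectivity, Frank~\cite{Frank92} showed that the feasible degree bounds are described by a supermodular function. One can therefore choose the degrees of the new edges greedily, and pair them up afterwards. The fast algorithms of Cen, Li and Panigrahi~\cite{CLP22a,CLP22b} work in this way, and for this reason they also handle degree constraints and splitting off. In the directed vertex problem, the analogous structure follows from the min-max theorem of Frank and Jord\'an~\cite{FJ95}. No min-max theorem is known for the general undirected vertex problem. We show that the structure is present nevertheless.

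Let $\deg_F$ be the degree vector of $F$, and write $x(U)=\sum_{v\in U}x(v)$. Let $q(U)$ be the minimum of $\deg_F(U)$ over all augmentations $F$.

\begin{restatable}{theorem}{Base}\label{thm:base}
For every $G$ and $k$, the following hold.
\begin{enumerate}
\item[(a)] For every augmentation $F$, some minimum augmentation $F^*$ satisfies $\deg_{F^*}\le\deg_F$.
\item[(b)] The function $q$ is supermodular. The degree vectors of the minimum augmentations are exactly the integer vectors $x$ with $x(V)=2\tau$ and $x(U)\ge q(U)$ for all $U\subseteq V$.
\item[(c)] For an integer vector $\beta\ge0$, an augmentation with $\deg_F\le\beta$ exists if and only if $\beta(U)\ge q(U)$ for all $U\subseteq V$. In that case there is one of size $\tau$.
\end{enumerate}
\end{restatable}

The augmentations of all sizes also have an exchange property. Let $\chi_v$ be the unit vector at $v$. A \emph{step from $x$ towards $y$} adds a vector $\pm\chi_v$ to $x$ so that its $\ell_1$-distance to $y$ decreases. A set $J$ of integer vectors with even coordinate sums is a \emph{jump system}~\cite{BC95} if for all $x,y\in J$, every step from $x$ towards $y$ can be followed by a second step towards $y$ that ends in $J$.

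\begin{restatable}{theorem}{Jump}\label{thm:jump}
For every $G$ and $k$, the degree vectors of the augmentations form a jump system.
\end{restatable}

Let $d=n-k-1$. A graph on $V$ is $k$-connected exactly when its complement contains no $K_{a,b}$ with $a,b\ge1$ and $a+b=d+2$. So Theorem~\ref{thm:jump} says that the degree sequences of the subgraphs avoiding all these bicliques form a jump system. For $d=1$ these subgraphs are matchings, and for $d=2$ they are square-free $2$-matchings.

The case $d=2$ is the closest earlier result. Kobayashi, Szab\'o and Takazawa~\cite{KST12} proved it in the course of settling a conjecture of Cunningham. They also treated $t$-matchings avoiding $t$-regular complete multipartite graphs, which is a different generalization. B\'erczi and Kobayashi~\cite{BK12} used jump systems to increase connectivity from $n-4$ to $n-3$, and Noguchi and Terao~\cite{NT26} recently gave an approximation scheme for square-free $2$-matching. For augmentation by one, V\'egh~\cite{Vegh11} also handles costs induced by vertex weights. Our theorems place no restriction on $k$, on $n-k$, or on the connectivity of $G$.

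Next, consider two variants of the problem. In \emph{degree-constrained augmentation}, we want a smallest augmentation with $\deg_F\le\beta$, if there is one. In the \emph{splitting off} problem, we are given a multigraph with a vertex $s$ of even degree. We must decide whether the edges at $s$ can be paired so that replacing every pair $us,sv$ by $uv$ leaves a $k$-connected graph on the other vertices (loops are discarded).

\begin{restatable}{theorem}{Equiv}\label{thm:equiv}
For vertex connectivity, minimum augmentation, degree-constrained augmentation and splitting off are equivalent under polynomial-time Turing reductions that preserve $n-k$.
\end{restatable}

We do not obtain a polynomial-time algorithm for these problems. Section~\ref{sec:parity} shows that such an algorithm would also have to solve graphic matroid parity.

\subsection{Our Techniques}

We work with the set pairs of Frank and Jord\'an~\cite{FJ95}. A \emph{pair} of a graph $H$ is $K=(X,Y)$, where $X$ and $Y$ are disjoint non-empty vertex sets that are completely joined in $H$. We call $X$ its \emph{tail side}, $Y$ its \emph{head side}, and $\bar K=(Y,X)$ its \emph{reverse}. Pairs $K=(X,Y)$ and $L=(X',Y')$ are \emph{dependent} if $X\cap X'$ and $Y\cap Y'$ are both non-empty. Their \emph{meet} and \emph{join} are then
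\[
K\wedge L=(X\cap X',\,Y\cup Y'),\qquad K\vee L=(X\cup X',\,Y\cap Y').
\]

\begin{definition}
A \emph{system} $\cS=(H,\cK,p)$ consists of a simple graph $H$, a family $\cK$ of its pairs, and a \emph{demand} function $p:\cK\to\mathbb Z$. The family is closed under reversal and under meets and joins of dependent pairs. The demands satisfy $p(\bar K)=p(K)$ and, for dependent $K,L$,
\[
p(K)+p(L)\le p(K\wedge L)+p(K\vee L).
\]
For a multiset $F$ of edges of $H$, let $F(K)$ be the number of its edges between the two sides of $K$. We call $F$ a \emph{cover} if $F(K)\ge p(K)$ for all $K\in\cK$.
\end{definition}

Augmentations are covers of a system on the complement of $G$. All three theorems follow from one statement about systems.

\begin{restatable}{theorem}{Token}\label{thm:token}
Let $m\ge0$ be an integer vector on the vertices of a system, and suppose that no cover has degree vector at most $m$. Let $Z$ be the set of vertices $z$ such that some cover has degree vector $m+\chi_z$. If $Z\ne\emptyset$, then every cover $B$ has $\deg_B(z)>m(z)$ for some $z\in Z$.
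\end{restatable}

For matchings, such a statement is proved by following an alternating path. Here that path may violate a constraint, and the two covers may have no edge in common at any point along it. We use an induction with two reductions instead. An edge shared by $B$ and a cover of degree $m+\chi_z$ can be \emph{fixed}. A pair that is tight for both can be \emph{cut}, which removes all constraints that cross it.

If neither reduction applies, then $B$ has slack on all the constraints that matter, except those that force the degree of a single vertex. We then allow $B$ to fall one edge short at one vertex, the \emph{hole}. Moving the hole uses up slack and creates a shared edge. The main difficulty is that a pair containing the hole cannot always be cut. We show that such a pair never prevents the hole from moving, provided that the move is chosen correctly.

Some ingredients are familiar. Sliding an edge within a tight pair resembles the push-down step of V\'egh and Bencz\'ur~\cite{VB08}. Cutting a pair is modeled on the reduction of chain covers to matchings, whose symmetric form is due to Fleiner~\cite{Fleiner97}. The proof in~\cite{KST12} also modifies both solutions.

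\paragraph{Roadmap.} Section~\ref{sec:pairs} proves Theorem~\ref{thm:token}. Section~\ref{sec:aug} derives Theorems~\ref{thm:base}, \ref{thm:jump} and~\ref{thm:equiv} from it.

\section{Exchange on Set Pairs}\label{sec:pairs}

This section is devoted to the following theorem.
\Token*

From now on, all pairs are members of the system under discussion. We write $(X,Y)\le(X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$. An oriented edge $u\to v$ \emph{lies in} $(X,Y)$ if $u\in X$ and $v\in Y$. An edge \emph{covers} a pair if one of its orientations lies in it. The \emph{slack} of $K$ is $\sigma_F(K)=F(K)-p(K)$. The pair is \emph{tight} if its slack is zero, \emph{violated} if the slack is negative, and \emph{satisfied} if it is not violated.

\begin{lemma}\label{lem:uncross}
For dependent pairs $K,L$ and any multiset $F$,
\begin{equation}\label{eq:uncross}
\sigma_F(K)+\sigma_F(L)\ge\sigma_F(K\wedge L)+\sigma_F(K\vee L).
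\end{equation}
If $F$ is a cover and $K,L$ are tight, then $K\wedge L$ and $K\vee L$ are tight. Moreover, every oriented edge of $F$ that lies in $K$ then lies in $K\wedge L$ or in $K\vee L$.
\end{lemma}
\begin{proof}
An oriented edge that lies in the meet or the join lies in $K$ or $L$. One that lies in both the meet and the join lies in both $K$ and $L$. Summing over $F$ and using the inequality for $p$ gives~\eqref{eq:uncross}. For tight $K,L$ in a cover, equality must hold throughout, and so it holds for each oriented edge.
\end{proof}

Suppose that an edge $uv$ of a cover $F$ covers a tight pair. The tight pairs in which $u\to v$ lies are closed under meets, so there is a least one. We call it the \emph{blocker} of $u\to v$.

\begin{lemma}\label{lem:slide}
Let $F$ be a cover, and let $L=(X_L,Y_L)$ be the blocker of its edge $u\to v$.
\begin{enumerate}
\item[(a)] For every $x\in X_L$, the multiset $F-uv+xv$ is a cover, in which $x\to v$ has blocker $L$. We call this operation \emph{sliding} the edge to $x$.
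\item[(b)] If a tight pair $K$ is dependent on $L$, then $L\le K$ or $u\to v$ lies in $L\vee K$.
\item[(c)] If every edge leaving $u$ has a blocker with tail side $\{u\}$, then there are tight pairs $(\{u\},Y_i)$ with disjoint sets $Y_i$ and total demand $\deg_F(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The edge $x\to v$ lies in every tight pair in which $u\to v$ lies, so we get a cover, and $L$ stays tight. Suppose that $x\to v$ lies in a tight pair $K$ of the new cover. Then $u\to v$ lies in $K$ too, as otherwise $F$ would violate $K$. So $K$ is tight in $F$, and $L\le K$.

(b) By Lemma~\ref{lem:uncross}, the edge lies in the meet or the join. If it lies in the meet, then $L\le L\wedge K\le K$.

(c) Replace two blockers with intersecting head sides by their meet, and repeat.
\end{proof}

\subsection{Description of the Induction}

An \emph{instance} is a system together with a vector $m$ satisfying the hypotheses of Theorem~\ref{thm:token}, including $Z\neq\emptyset$. A \emph{state} is a cover with degree vector $m+\chi_z$, and $z$ is its \emph{token}. Note that $|m|=\sum_v m(v)$ is odd.

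An edge $z\to v$ of a state that leaves the token is a \emph{token edge}. Every token edge has a blocker, since otherwise deleting it would give a cover of degree at most $m$. Sliding a token edge to $x$ gives a state with token $x$.

A pair is \emph{relevant} if it has positive demand and is tight in some state. A \emph{star at $v$} is a pair with $\{v\}$ as one side, and it is \emph{full} if its demand is at least $m(v)$. In a state whose token is not $v$, each full star at $v$ is tight and is covered by all edges at $v$.

The induction needs a notion weaker than that of a cover.

\begin{definition}
A \emph{guide} is a multiset $B$ of edges of $H$ with the following properties.
\begin{enumerate}
\item[(G1)] $\deg_B(v)\le m(v)$ for all $v\in Z$.
\item[(G2)] If $B$ violates any relevant pair, then there are vertices $w$ (the \emph{hole}) and $a$ (the \emph{witness}) as follows. Up to reversal, each violated relevant pair is a full star $(X,\{w\})$ at $w$, with $a\in X$ and slack $-1$. If $w\in Z$, then $\deg_B(w)<m(w)$.
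\item[(G3)] If $w$ is the hole, then no token edge $z\to w$ of any state has a blocker that is violated by $B$.
\end{enumerate}
\end{definition}

A hole $w$ has $m(w)\ge1$. Indeed, every state has an edge at $w$, so $m(w)=0$ would give $w\in Z$ and $\deg_B(w)<0$.

A counterexample $B$ to Theorem~\ref{thm:token} is a guide without a hole. So it suffices to prove the following lemma.

\begin{lemma}\label{lem:main}
No instance has a guide.
\end{lemma}

The \emph{size} of an instance with a guide is the triple consisting of the number of pairs that are not full stars, $|m|$, and $|B|$. Sizes are compared lexicographically. We have two ways to reduce the size.

\paragraph{Fixing an edge.} The first reduction removes an edge that is shared by a state and the guide.

\begin{lemma}\label{lem:fix}
Suppose that a state and a guide both contain an edge $xv$, where $m(x),m(v)\ge1$. Then there is an instance with a guide that has a smaller value of $|m|$ and no more pairs that are not full stars.
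\end{lemma}
\begin{proof}
Decrease $m(x)$ and $m(v)$ by one, decrease by one the demand of every pair covered by $xv$, and delete one copy of $xv$ from the guide. This gives a system, by the edge count in the proof of Lemma~\ref{lem:uncross}. Full stars remain full.

The new covers are exactly the multisets that become old covers when $xv$ is added, and this correspondence preserves slacks. So we have an instance. Each of its states yields an old state with the same token, tight pairs and blockers. The slacks of the guide and the differences $m(u)-\deg_B(u)$ are unchanged. Hence (G1)--(G3) persist.
\end{proof}

\paragraph{Cutting a pair.} Let $K=(X,Y)$ be a relevant pair that is not a full star. Add two new vertices, $s$ \emph{standing for} $X$ and $t$ \emph{standing for} $Y$. The other vertices are called \emph{old}. Obtain $H^K$ by deleting all edges between $X$ and $Y$, joining $t$ to all of $X$, and joining $s$ to all of $Y$.

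Below, $(W,W')$ denotes either $K$ or $\bar K$. We \emph{keep} three types of pairs $L$, and give each an \emph{image} in $H^K$ with demand $p(L)$.
\begin{itemize}
\item $L$ is \emph{lower} if $L\le(W,W')$. In its image, the subset $W'$ of the head side is replaced by the vertex standing for $W'$.
\item $L$ is \emph{upper} if $L\ge(W,W')$. In its image, the subset $W$ of the tail side is replaced by the vertex standing for $W$.
\item $L$ is \emph{outer} if it is dependent on neither $K$ nor $\bar K$. It is its own image.
\end{itemize}
The pair $K$ has the two images $(X,\{t\})$ and $(\{s\},Y)$, and similarly for $\bar K$. Every other kept pair has one image. Each image contains at most one new vertex. The images form $\cS^K$, and we extend $m$ by $m(s)=m(t)=p(K)$.

If $K$ is tight for a multiset $F$, we \emph{cut} $F$ by replacing each edge $xy$, $x\in X$, $y\in Y$, by $xt$ and $sy$. Conversely, we \emph{glue} a multiset with exactly $p(K)$ edges at each of $s$ and $t$ by matching these edges arbitrarily. In both directions, a kept pair has the same slack as its image. An edge of $H^K$ between old vertices lies in a kept pair if and only if it lies in the image.

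\begin{lemma}\label{lem:cut}
Let $B$ be a guide, and let $K$ be a relevant pair that is tight for $B$ and is not a full star. Then $(\cS^K,m)$ is an instance with fewer pairs that are not full stars. Cutting $B$ gives a multiset that satisfies (G1) and (G2) in this instance. If it has a hole, then this is the hole of $B$.
\end{lemma}

We call such a pair $K$ \emph{safe} if the cut multiset also satisfies (G3), and \emph{unsafe} otherwise. If $B$ has no hole, then $K$ is safe.

\subsection{Correctness of Cutting}

We prove Lemma~\ref{lem:cut} through two further lemmas, and then describe the unsafe pairs.

\begin{lemma}\label{lem:closed}
If two images are dependent, then so are the original pairs, and the meet and join of the images are images of their meet and join. In particular, $\cS^K$ is a system.
\end{lemma}
\begin{proof}
Reversal exchanges lower with upper pairs, and meets with joins. So three cases suffice.

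If both pairs are lower, then their tail sides lie in the same set $W$. Their meet and join are again lower.

Suppose both are outer. If the tail side of the meet intersects $W$, then both head sides avoid $W'$. So the meet is outer, and by symmetry so is the join.

Finally, let $L\le(W,W')$, and let $L'$ be upper or outer. The tail side of the image of $L'$ contains an old vertex of $W$. So $L'$ is either outer or satisfies $L'\ge(W',W)$, and in both cases its head side avoids $W'$. The meet is lower. The head side of the join is contained in that of $L'$, and its tail side differs from that of $L'$ only inside $W$. So the join has the same type as $L'$.

In each case, replacing a set by the vertex standing for it commutes with the unions and intersections involved.
\end{proof}

\begin{lemma}\label{lem:states}
$(\cS^K,m)$ is an instance. Each of its states with an old token glues to a state with the same token, in which $K$ is tight. Every pair that is tight in one of its states is an image of a pair that is tight in a state of $(\cS,m)$.
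\end{lemma}
\begin{proof}
Consider a cover of $\cS^K$ with exactly $p(K)$ edges at each of $s$ and $t$, and glue it. The result satisfies all kept pairs, and $K$ is tight. After reversal, any other pair $L$ is dependent on $K$. Since $L\wedge K$ and $L\vee K$ are kept, \eqref{eq:uncross} shows that $L$ is satisfied too. So gluing gives a cover of $\cS$.

Every cover of $\cS^K$ has at least $p(K)$ edges at each of $s$ and $t$. Hence a cover of degree at most $m$ would glue to such a cover of $\cS$, and none exists. Cutting a state in which $K$ is tight gives a state $F_0$ of $(\cS^K,m)$. This proves all claims except the last one for states with a new token.

By symmetry, let $F'$ be a state with token $s$. Some edge $s\to y$ can slide to a vertex $u\ne s$. Otherwise, Lemma~\ref{lem:slide}(c) would force $p(K)+1$ edges at $s$ in every cover, contrary to the existence of $F_0$. The vertex $u$ is old. Put $F''=F'-sy+uy$, and glue $F''$ to a state $F$.

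Let $Q$ be the blocker of $u\to y$ in $F$. We claim that its tail side intersects $X$. Suppose not. Then $Q$ is not dependent on $K$. If it is dependent on $\bar K$, then $Q\le\bar K$ by Lemma~\ref{lem:slide}(b), because $y\notin X$. So $Q$ is kept, and its image does not have $s$ on the tail side. This image is tight in $F''$, and it is covered by $uy$ but not by $sy$. Thus $F'$ violates it, a contradiction. We can therefore slide $u\to y$ to some $x\in X$, obtaining a state $F^*$ of $(\cS,m)$.

Now let an image of a pair $L$ be tight in $F'$. If it is tight in $F''$, then $L$ is tight in $F$. Otherwise it is covered by $uy$ but not by $sy$, and its slack in $F''$ is one. Orient $L$ so that $u\to y$ lies in it. If $x\to y$ also lay in $L$, then $L$ would be dependent on $K$, and hence comparable with it. But $y$ does not belong to the lower image of a pair $L\le K$, and $sy$ covers the upper image of a pair $L\ge K$ with $y$ on its head side. So $xy$ does not cover $L$, and $L$ is tight in $F^*$.
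\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
The image of a kept full star $L=(X_L,\{v\})$ at $v$ is a full star at $v$. This could fail only if $W'=\{v\}$ and $X_L\subseteq W$. But then a state in which $K$ is tight would give $p(K)\ge p(L)\ge m(v)$, so $K$ would be a full star. The images of $K$ and $\bar K$ are full stars as well. Hence the number of other pairs decreases.

The cut multiset has degree exactly $m$ at $s$ and $t$, so Lemma~\ref{lem:states} gives (G1). By the same lemma, each relevant pair that it violates is the image of a relevant pair violated by $B$. This gives (G2), once we specify the witness. If $a\in W$ and $w\in W'$ for one of the two choices of $(W,W')$, then all kept violated stars $(X_L,\{w\})$ are upper. In this case the vertex standing for $W$ is a witness. Otherwise $a$ remains a witness.
\end{proof}

To describe the unsafe pairs, we first show that the token can avoid the hole. Call a vertex $w$ \emph{open} if $m(w)\ge1$, and either $w\notin Z$ or $\deg_B(w)<m(w)$. The hole is open.

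\begin{lemma}\label{lem:avoid}
Let $w$ be the hole of a guide $B$, or any open vertex if $B$ has no hole. Then some state has a token other than $w$.
\end{lemma}
\begin{proof}
Otherwise, take a state with token $w$. No token edge can slide away from $w$. By Lemma~\ref{lem:slide}(c), there are relevant pairs $(\{w\},Y_i)$ with disjoint head sides and total demand $m(w)+1$. They are all satisfied by $B$ if there is no hole, and by $B+aw$ otherwise. But this multiset has at most $m(w)$ edges at $w$.
\end{proof}

Let $w$ be the hole. In a state with a different token, all full stars $(X,\{w\})$ at $w$ are tight and pairwise dependent. Their meet is therefore a full star at $w$, which we denote by
\[
S=(N,\{w\}).
\]
In every state whose token is not $w$, all neighbors of $w$ belong to $N$.

\begin{lemma}\label{lem:unsafe}
An unsafe pair $K=(X,Y)$ contains the hole $w$ in one of its sides. Orient $K$ so that $w\in Y$. If $Y\cap N\neq\emptyset$, then:
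\begin{enumerate}
\item[(a)] some state has a token edge $z\to w$ whose blocker has its head side disjoint from $N$;
\item[(b)] every oriented edge of $B$ that lies in $K$ has its tail in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some state $F'$ of $(\cS^K,m)$ has a token edge $z\to w$ whose blocker $J'$ is violated by the cut guide. Here $J'$ is the image of a full star $J=(X_J,\{w\})$ violated by $B$, and $N\subseteq X_J$.

Suppose that the tail side of $J'$ has no old vertex. After orienting $K$, we have $X_J=X$ and $w\in Y$. Then $Y\cap N=\emptyset$, and there is nothing more to prove.

Otherwise, by Lemma~\ref{lem:slide}(a), we may assume that $z$ is old. Glue $F'$ to a state $F$, and let $L=(X_L,Y_L)$ be the blocker of $z\to w$ in $F$. Since $z\ne w$, we have $L\le S\le J$. In particular, $X_L\subseteq N$.

If $L$ were kept, its image would be at most $J'$ by Lemma~\ref{lem:closed}, and at least $J'$ because $J'$ is a blocker. Then $L=J$, contradicting (G3) for $B$. So we can orient $K$ such that $L$ is dependent on $K$ but not comparable with it. By Lemma~\ref{lem:slide}(b), the edge $z\to w$ lies in $L\vee K$, and thus $w\in Y$. The pair $L\vee K$ is tight and upper, so its image is at least $J'$. Therefore
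\begin{equation}\label{eq:N}
N\subseteq X_J\subseteq X_L\cup X.
\end{equation}

Now assume that $Y\cap N\neq\emptyset$. By~\eqref{eq:N}, the set $X_L$ intersects $Y$. If $Y_L$ intersected $X$, then $L$ would be dependent on $\bar K$. As $w\notin X$, Lemma~\ref{lem:slide}(b) would give $L\le\bar K$, and so $X_L\subseteq Y$. This is impossible, since $X_L$ intersects $X$. Hence $Y_L$ avoids $X_L\cup X$, and \eqref{eq:N} gives (a).

For (b), note that $K$ and $S$ are tight in $F$. They are dependent, because $X\cap N\supseteq X\cap X_L\ne\emptyset$. By Lemma~\ref{lem:uncross}, each edge of $F$ lying in $K$ has its tail in $N$ or its head at $w$. In the second case its tail is in $N$ too. So the tight pair $K\wedge S=(X\cap N,Y)$ has demand $p(K)$. It is relevant, and it is not a star at $w$, because $Y$ contains both $w$ and a vertex of $N$. Thus $B(K\wedge S)\ge p(K)=B(K)$, which proves (b).
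\end{proof}

\subsection{Moving the Hole}

We can now finish the induction.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take an instance with a guide $B$ of minimum size. By Lemma~\ref{lem:fix}, \emph{no} guide of this instance shares with a state an edge $xv$ such that $m(x),m(v)\ge1$.

Let $\cT$ be the set of relevant pairs that are tight for $B$ and are not full stars. By Lemma~\ref{lem:cut}, all of them are unsafe. In particular, $\cT=\emptyset$ if $B$ has no hole. We also have the following property:
\begin{equation}\label{eq:nostar}
\text{if a token edge $z\to v$ has a blocker of the form $(X,\{v\})$, then $B$ violates this blocker.}
\end{equation}
Otherwise $B$ has an edge $xv$ with $x\in X$, and we can slide the token edge to $x$. Then $x\in Z$, so $m(x)\ge\deg_B(x)\ge1$. Also $m(v)\ge1$, since $v$ is not the token. This is a forbidden shared edge.

\paragraph{Step 1: There is an open vertex.}
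Suppose not. Then $B$ has no hole, $m$ vanishes outside $Z$, and $\deg_B=m$ on $Z$. Since $|m|$ is odd, $B$ has an edge $aw$ with $a\notin Z$ and $w\in Z$.

As $\cT=\emptyset$, every relevant pair violated by $B-aw$ is a full star at $a$ or at $w$, covered by $aw$. No star at $a$ is relevant, since no state has an edge at $a$. So $B-aw$ satisfies (G1) and (G2), with hole $w$ and witness $a$ if it violates any relevant pair. It satisfies (G3) by~\eqref{eq:nostar}, because $B$ violates no blocker. This is a smaller guide, a contradiction.

Let $w$ be the hole if there is one, and any open vertex otherwise. Orient the pairs of $\cT$ so that $w$ is on their head side.

\paragraph{Step 2: Choosing the move.}
If some $(X,Y)\in\cT$ has $Y\cap N\ne\emptyset$, take the state and the edge $z\to w$ given by Lemma~\ref{lem:unsafe}(a). Otherwise, take any state with token $z\neq w$ (Lemma~\ref{lem:avoid}), and any of its edges at $w$.

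We now find a state $F$ with token different from $w$, an edge $xw\in F$ with $m(x)\ge1$, and an edge $xy\in B$, such that
\begin{equation}\label{eq:starx}
\text{every full star at $x$ that is covered by $xy$ is also covered by $xw$.}
\end{equation}

First, suppose that the chosen edge is $xw$ with $x\ne z$. Then $m(x)\ge1$, and $xw$ covers every full star at $x$ and every full star at $w$. If $B$ had no edge at $x$, then $B+xw$ would be a guide without a hole that shares $xw$ with the state. So $B$ has an edge $xy$, and any such edge will do.

Next, suppose that the chosen edge is the token edge $z\to w$, with blocker $L=(X_L,Y_L)$. By (G3), or because there is no hole, $B$ satisfies $L$. So some edge $x\to y$ of $B$ lies in $L$. Slide the token edge to $x$, and call the new state $F$. Then $x\in Z$, and $m(x)\ge\deg_B(x)\ge1$.

To check~\eqref{eq:starx} in this case, let $(\{x\},Y')$ be a full star at $x$ with $y\in Y'$ and $w\notin Y'$. In $F$, it is covered by all $m(x)$ edges at $x$ other than $xw$, so it is tight. It is dependent on $L$, and Lemma~\ref{lem:slide}(b) gives $L\le(\{x\},Y')$. Thus $X_L=\{x\}$, and all $m(x)+1$ edges of $F$ at $x$ cover $L$. This gives $p(L)>m(x)\ge\deg_B(x)$, although $B$ satisfies $L$. Hence~\eqref{eq:starx} holds.

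In both cases $y\ne w$, since $xw$ is not a shared edge. If $B$ has a hole, then $x\in N$.

\paragraph{Step 3: The move preserves the pairs of $\cT$.}
Suppose that $K=(X,Y)\in\cT$ is covered by $xy$ but not by $xw$. Since $w\in Y$, this forces $x\in Y$ and $y\in X$. So $Y\cap N\ne\emptyset$, and Lemma~\ref{lem:unsafe}(b) gives $y\in N$. But $Y\cap N\neq\emptyset$ also means that Step 2 used the token edge from Lemma~\ref{lem:unsafe}(a). Then $y\in Y_L$, which is disjoint from $N$. This is a contradiction.

\paragraph{Step 4: The new guide.}
Let $B^*=B-xy+xw$. It satisfies (G1), because $w$ is open. Every relevant pair violated by $B$ is a full star at $w$ with slack $-1$. It is covered by $xw$ and not by $xy$, so $B^*$ satisfies it.

Any relevant pair violated by $B^*$ was therefore tight for $B$, and is covered by $xy$ but not by $xw$. By Step 3 it is a full star, and by~\eqref{eq:starx} it is a full star at $y$. This proves (G2), with hole $y$ and witness $x$ if any such pair exists.

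For (G3), suppose that a token edge $z\to y$ has a blocker violated by $B^*$. This blocker has the form $(X,\{y\})$. By~\eqref{eq:nostar}, $B$ violates it too, so it is a full star at the old hole $w$. Since $w\ne y$, we get $X=\{w\}$ and hence $N=\{y\}$. But $x\in N$ and $x\neq y$.

Thus $B^*$ is a guide. It shares the edge $xw$ with the state $F$, and $m(x),m(w)\ge1$. This final contradiction proves the lemma, and with it Theorem~\ref{thm:token}.
\end{proof}

\section{Augmentation from Exchange}\label{sec:aug}

We return to the graph $G$. Let $H$ be its complement, let $d=n-k-1$, and let $\cK$ consist of all pairs of $H$. Put
\[
p(X,Y)=|X|+|Y|-d-1.
\]
The inequality for $p$ holds with equality, so this is a system. The next lemma is standard (see~\cite{FJ95,BK12}).

\begin{lemma}\label{lem:cover}
A multiset $F$ of edges of $H$ is a cover if and only if $G+F$ is $k$-connected. This holds if and only if deleting the edges of $F$ from $H$ leaves no biclique on $d+2$ vertices.
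\end{lemma}
\begin{proof}
We have $p(X,Y)=k-|V\setminus(X\cup Y)|$. So each of the last two conditions says that $F(K)\ge1$ whenever $p(K)\ge1$. A cover has this property.

Conversely, suppose that $F$ violates $K$ and $F(K)\ge1$. Then $p(K)\ge2$, so one side of $K$ has at least two vertices. Remove from that side an end of an edge of $F$ that covers $K$. The pair remains violated, and $F(K)$ decreases. Repeating this gives a violated pair with $F(K)=0$.
\end{proof}

In particular, removing repeated edges from a cover leaves a cover. So the minimum covers are exactly the minimum augmentations.

\subsection{Minimum Augmentations}

\Base*
\begin{proof}
Let $F$ be a minimum cover and $B$ any cover, and suppose that $\deg_F(v)>\deg_B(v)$. Apply Theorem~\ref{thm:token} with $m=\deg_F-\chi_v$. No cover has degree at most $m$, because $F$ is minimum. We obtain a vertex $w$ with $\deg_B(w)>m(w)$, so $w\ne v$, such that
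\begin{equation}\label{eq:exchange}
\deg_B(w)>\deg_F(w),\quad\text{and $\deg_F-\chi_v+\chi_w$ is the degree vector of a minimum cover.}
\end{equation}
This exchange decreases $\sum_u\max\{\deg_F(u)-\deg_B(u),0\}$. Repeating it proves (a).

When $B$ is minimum too, \eqref{eq:exchange} is the base exchange axiom for the set $\mathcal B$ of degree vectors of minimum covers. We use two standard facts. First, a finite non-empty set $\mathcal B$ of integer vectors satisfying this axiom has a supermodular function $q'(U)=\min_{x\in\mathcal B}x(U)$. Moreover, it consists of all integer $x$ with $x(V)=q'(V)$ and $x(U)\ge q'(U)$ for all $U$~\cite[Chapter 4]{Murota03}. Second, an integer vector $\beta$ dominates a member of such a set if and only if $\beta(U)\ge q'(U)$ for all $U$~\cite[Chapter 14]{Frank11}. By (a), we have $q'=q$. This proves (b) and (c).
\end{proof}

\subsection{All Augmentations}

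\Jump*
We first prove the corresponding statement for covers, in which edges may be repeated.

\begin{lemma}\label{lem:jumpcovers}
The degree vectors of the covers of any system form a jump system, provided that a cover exists.
\end{lemma}
\begin{proof}
Let $F$ and $B$ be covers. First consider a step that decreases coordinate $v$, and put $m=\deg_F-\chi_v$. Attach a new leaf $u^\circ$ to every vertex $u$ of $H$, and set $m(u^\circ)=0$. For each old vertex $u$, add the star formed by $u$ and all its neighbors, in both orientations, with demand $m(u)$. Each new pair is comparable with every pair dependent on it, so we still have a system.

Every cover of this system has degree at least $m$, and $|m|$ is odd. So no cover has degree at most $m$, while $F$ is a state. Add $\max\{m(u)-\deg_B(u),0\}$ copies of $uu^\circ$ to $B$ for each $u$. This gives a cover, to which we apply Theorem~\ref{thm:token}.

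If the resulting token is an old vertex $w$, then $\deg_B(w)>m(w)$, and the original system has a cover of degree $m+\chi_w$. If the token is $w^\circ$, then $\deg_B(w)<m(w)$. Deleting $ww^\circ$ from the state gives an original cover of degree $m-\chi_w$. Either way, we have the required second step.

Now consider a step that increases coordinate $v$. Choose an edge $vv'\in B$. If $\deg_F(v')<\deg_B(v')$, then $F+vv'$ is the required cover. Otherwise, apply the first case to $F+vv'$ and the step that decreases coordinate $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
If $d=0$, there is only one augmentation. Otherwise, obtain $H^+$ by attaching $d$ ordered leaves to each vertex of $H$, and form the system of $H^+$ with the same $d$.

For an augmentation $F$, let $F^+$ consist of $F$ and the edges from each $v$ to its first $\deg_H(v)-\deg_F(v)$ leaves. This number is at most $d$, by Lemma~\ref{lem:cover}. In $H^+-F^+$, every vertex of $V$ has degree $d$, and the leaves belong to no biclique other than stars. So $F^+$ is a cover, and it has degree $\deg_H(v)$ at each $v\in V$.

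Conversely, consider any cover of $H^+$ with these degrees on $V$. It has no repeated edge, because the star formed by $v$ and all its neighbors requires $\deg_H(v)$ distinct edges. Its restriction $F$ to $H$ is an augmentation, and it uses exactly $\deg_H(v)-\deg_F(v)$ leaves of $v$.

For augmentations $F$ and $B$, the degree vectors of $F^+$ and $B^+$ agree on $V$. They differ on exactly $|\deg_F(v)-\deg_B(v)|$ leaves of each $v$, all in the same direction. Apply Lemma~\ref{lem:jumpcovers} to $F^+$ and $B^+$, starting at such a leaf of $v$. Restricting the resulting cover to $H$ gives the required two steps from $\deg_F$ towards $\deg_B$.
\end{proof}

\subsection{Degree Constraints and Splitting Off}

\Equiv*
\begin{proof}
We may assume that $d\ge1$. Minimum augmentation is a special case of degree-constrained augmentation. Splitting off is the feasibility question for the latter problem, with $\beta(v)$ equal to the number of edges between $s$ and $v$. Indeed, unused edges at $s$ can be paired arbitrarily.

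Consider the \emph{membership problem} of deciding whether a vector $0\le b\le\deg_H$ with even sum is the degree vector of an augmentation. It suffices to reduce membership to each of minimum augmentation and splitting off, and to reduce degree-constrained augmentation to membership.

For the first two reductions, attach $d-\deg_H(v)+b(v)$ leaves to each vertex $v$ of $H$. If any of these numbers is negative, the answer is no. Keep the same $d$. Every augmentation of the new instance has at least $b(v)$ edges at $v$. Those with exactly $b(v)$ edges at each $v\in V$, and none at the leaves, are precisely the original augmentations of degree $b$. Thus $b$ is a member if and only if the new optimum is $b(V)/2$. This holds if and only if the degree bounds $b$ on $V$ and $0$ on the leaves are feasible, which is an instance of splitting off.

The last reduction is a known use of jump systems (compare~\cite{IKT26}). A point of a finite jump system minimizes a separable convex function if no point of the system within $\ell_1$-distance two has a smaller value~\cite{AFN95}. By Theorem~\ref{thm:jump}, we can apply this to the degree vectors of augmentations and the function
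\[
f(x)=x(V)+n^2\sum_{v\in V}\max\{x(v)-\beta(v),0\}.
\]
Start from $x=\deg_H$, and use membership queries to make improving moves. The function takes integer values of size $O(n^4)$, so polynomially many queries suffice.

The final vector $x$ satisfies $x\le\beta$ if any augmentation does, and it then has the least possible sum. To recover the edges, find a non-edge $uv$ such that $x-\chi_u-\chi_v$ is a member for $G+uv$, and repeat.
\end{proof}

\subsection{A Reduction from Matroid Parity}\label{sec:parity}

Finally, we give an indication of why the function $q$ may be difficult to compute. In \emph{graphic matroid parity}, the edge set $D$ of a loopless graph $(U,D)$ is partitioned into couples. The task is to find the largest number $\nu$ of couples whose union is a forest. This problem is solvable in polynomial time by Lov\'asz's theory of matroid matching~\cite{Lovasz80}.

\begin{theorem}
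From an instance of graphic matroid parity, one can construct in polynomial time an instance of vertex connectivity augmentation with $\tau=|D|-\nu$.
\end{theorem}
\begin{proof}
Assume that $D\ne\emptyset$. Let $A=U\cup\{r_e:e\in D\}$, where the $r_e$ are new vertices. The graph $H$ has vertex set $A\cup D$. Each $e\in D$ is adjacent to its partner, and to all of $A$ except the two ends of $e$. Let $G$ be the complement of $H$, and choose $k$ so that $d=|A|-2$.

A biclique of $H$ that contains an edge between partners is a star centered in $D$. Each $e\in D$ has degree $d+1$. Every other biclique has a side $Y\subseteq D$ and a side contained in $A\setminus U(Y)$, where $U(Y)$ is the set of ends of $Y$.

Let $F$ be an augmentation, and let $D_0$ be the set of elements of $D$ with no edge of $F$ to $A$. Then $D_0$ is a forest, since a cycle $Y\subseteq D_0$ would give a surviving biclique on $|A|=d+2$ vertices. Also, $F$ joins the two partners of every couple that intersects $D_0$. Hence $|F|$ is at least $|D|$ minus the number of couples contained in $D_0$. This gives $\tau\ge|D|-\nu$.

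Conversely, let $D_0$ be a forest consisting of $\nu$ couples. Let $F$ join the partners in these couples, and join every other $e\in D$ to $r_e$. Then every vertex of $D$ has degree $d$ in $H-F$. A surviving biclique between $Y\subseteq D$ and a subset of $A$ has at most $|A|-|U(Y)|+|Y\cap D_0|\le|A|-1$ vertices. By Lemma~\ref{lem:cover}, $F$ is an augmentation, and its size is $|D|-\nu$.
\end{proof}

\end{document}
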